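\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Fraisse}{Fra{\"\i}ss{\'e}\ }
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}

\title{Exact Fra\"iss\'e Limits for Metric Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \Fraisse limit of a class of metric structures is in general only
approximately ultrahomogeneous. For relational languages, Bryant, Nies and
Tupper found a sufficient condition for exact ultrahomogeneity. We give a
condition that is necessary and sufficient, in any language, and a version of
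it that decides whether isomorphisms between compact sets extend. We apply this
to diversities, to stochastic processes, and to metric spaces, for which we show
that ultrahomogeneity is not a Borel property. We also prove a conjecture of Ben
Yaacov on the Gurarij space, which implies that no presentation of this space
satisfies the condition.
\end{abstract}

\maketitle

\section{Introduction}

A structure is ultrahomogeneous if each isomorphism between finitely generated
substructures extends to an automorphism. Fra\"iss\'e's theorem \cite{Fraisse}
describes the countable ultrahomogeneous structures completely, in terms of
amalgamation in the class of their finitely generated substructures. There are
equally familiar ultrahomogeneous objects that are complete and separable rather
than countable, such as the Urysohn space and Hilbert space. One would like the
same kind of description for them.

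Ben Yaacov \cite{BY15} obtained one for a weaker notion. His \Fraisse classes of
metric structures correspond to the \emph{approximately} ultrahomogeneous
structures, in which a finite partial isomorphism is matched by automorphisms up
to an arbitrarily small error. In \cite[Sec.~2]{BY15} he expressed doubt that
the exact notion admits a \Fraisse theory. Bryant, Nies and Tupper \cite{BNT}
then showed that the limit of a relational \Fraisse class is exactly
ultrahomogeneous if the class has the bounded Amalgamation Property (bAP), a
uniform Lipschitz estimate for one-point amalgams. Other constructions of exact
limits are due to Doucha \cite{Doucha} and, for ultrametric structures, to
Kubi\'s, Pech and Pech \cite{KPP}. However, bAP is not necessary. It fails even
for the finite subsets of Hilbert space.

In this paper we prove the \Fraisse theorem for exact ultrahomogeneity. The limit
of a \Fraisse class is ultrahomogeneous if and only if the class has what we call
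the continuous Amalgamation Property (cAP): a one-point extension close enough to
a given one can be amalgamated with it so that the two new points are close
(Theorem~\ref{thm:main}). No rate and no uniformity are required, and function
symbols are allowed. We derive this from a dichotomy for a single extension of a
finite or compact set. If amalgamation is continuous at the extension, it is
realized over every copy of the set in the limit. Otherwise it is realized over
only a meagre set of copies (Theorem~\ref{thm:local}).

The closest earlier results of this kind concern $\aleph_0$-categorical
structures. There the continuous Ryll-Nardzewski theorem relates exact
homogeneity to isolation of types over finite tuples; see
\cite{BYU} and \cite[Sec.~1]{BY18}. For such limits Theorem~\ref{thm:main} can
essentially be read off from that work. Related results in the same setting are
the study of isolated types over Banach spaces in \cite{BYH} and the uniform
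Effros theorem of \cite{IM}. That setting has compact type spaces, which a general
\Fraisse class lacks. We use instead the method of Banach's open mapping theorem,
in the spirit of Effros \cite{Effros}.

Three groups of examples follow. The first concerns compact sets. Every isometry
between compact subsets of the Urysohn space extends to the whole space
\cite{Huh}. We show that the analogue fails for all three limits constructed in
\cite{BNT} (Theorem~\ref{thm:compact}). For the universal diversity this corrects
a remark in \cite[Sec.~7]{BNT17}. Second, we attach to partial orders certain
\Fraisse classes of finite metric spaces, with no further structure. They all have
exact amalgamation and compact spaces of $n$-point configurations, and none has
bAP. The limit is ultrahomogeneous precisely when the order has no infinite
antichain (Theorem~\ref{thm:orders}). Consequently no Borel condition
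characterizes ultrahomogeneity (Theorem~\ref{thm:borel}). Finally, we ask whether
cAP can be achieved by presenting a limit in another way. Ben Yaacov \cite{BY18}
found the first structures for which it cannot. He conjectured that the Gurarij
space is another; more precisely, that it has weak elimination of metric
imaginaries and that its isometry group has no nontrivial transitive isometric
action on a complete metric space. We prove this conjecture
(Theorem~\ref{thm:gurarij}).

\section{Approximate \Fraisse limits}\label{sec:prelim}

We work in the framework of \cite{BY15}. A \emph{structure} is a complete metric
space with continuous real-valued predicates and continuous functions. The metric
$d$ counts as a predicate, and an \emph{embedding} is a map that respects all
symbols. For a family $\bar a=(a_i)_{i\in I}$ of elements, $\langle\bar a\rangle$
is the closed substructure it generates. We write $\bar a\cong\bar b$, and call
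$\bar b$ a \emph{copy} of $\bar a$, if $a_i\mapsto b_i$ extends to an isomorphism
$\langle\bar a\rangle\to\langle\bar b\rangle$. By continuity, this holds as soon
as it holds for all finite subfamilies. Within one structure we put
$d(\bar a,\bar b)=\sup_i d(a_i,b_i)$.

The \emph{age} of a structure is the class of finitely generated structures that
embed in it. Let $\K$ be an isomorphism-closed class of finitely generated
structures. A \emph{$\K$-structure} is one whose age is contained in $\K$. Let
$\K_n$ be the class of $n$-tuples that generate a member of $\K$. For
$\bar a,\bar b\in\K_n$, let $d_\K(\bar a,\bar b)$ be the infimum of
$d(\bar a',\bar b')$ over copies $\bar a',\bar b'$ of $\bar a,\bar b$ in a common
member of $\K$.

\begin{defn}
$\K$ is a \emph{\Fraisse class} if it has the following properties.
\begin{enumerate}
\item HP: every member of $\K$ is a $\K$-structure.
\item JEP: any two members of $\K$ embed in a common member.
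\item NAP: given finite tuples $\bar a\cong\bar b$ in
$\mathfrak A,\mathfrak B\in\K$ and $\eps>0$, there are embeddings $f,g$ of
$\mathfrak A,\mathfrak B$ in a common member with $d(f\bar a,g\bar b)<\eps$.
\item PP: the pseudometric $d_\K$ is complete and separable on each $\K_n$.
\item CP: for every predicate $R$ and function $f$, the maps
$\bar a\mapsto R(\bar a)$ and $(\bar a,\bar b)\mapsto(\bar a,\bar b,f(\bar a))$
are continuous for $d_\K$.
\end{enumerate}
If $f\bar a=g\bar b$ can always be achieved in (3), then $\K$ has AP.
\end{defn}

\begin{defn}
A separable structure $\M$ is \emph{approximately ultrahomogeneous} if for all
finite tuples $\bar a\cong\bar b$ in $\M$ and all $\eps>0$ some $g\in\Aut(\M)$ has
$d(g\bar a,\bar b)<\eps$. It is \emph{ultrahomogeneous} if $g\bar a=\bar b$ can
always be achieved. It is \emph{compactly homogeneous} if $g\bar a=\bar b$ can be
achieved for all families $\bar a\cong\bar b$ with totally bounded range.
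\end{defn}

The next statement collects what we need from \cite[Sec.~2]{BY15}.

\begin{thm}[Ben Yaacov]\label{thm:BY}
$\K$ is a \Fraisse class if and only if it is the age of a separable approximately
ultrahomogeneous structure $\M$. In that case:
\begin{enumerate}
\item $\M$ is unique up to isomorphism, and every separable $\K$-structure embeds
in it.
\item For $\bar a,\bar b\in\K_n$ we have $d_\K(\bar a,\bar b)=0$ if and only if
$\bar a\cong\bar b$.
\item A separable $\K$-structure $\mathfrak N$ is isomorphic to $\M$ if and only if
it has the \emph{approximate extension property}: given a finite tuple
$(\bar a,\bar z)$ from a member of $\K$, a copy $\bar a'$ of $\bar a$ in
$\mathfrak N$, and $\eps>0$, there is a copy $(\bar a'',\bar z'')$ of
$(\bar a,\bar z)$ in $\mathfrak N$ with $d(\bar a',\bar a'')<\eps$.
\end{enumerate}
\end{thm}

We call $\M$ the \emph{limit} of $\K$, and say that the limit is \emph{exact} if it
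is ultrahomogeneous.

Fix a \Fraisse class $\K$ with limit $\M$. To handle finite and compact sets
together, by a \emph{tuple} we now mean a finite or countable family with totally
bounded range in a separable $\K$-structure. Let $[\bar a]$ be the set of copies of
$\bar a$ in $\M$, with the metric $d$. Let $d_\K(\bar a,\bar b)$ be the distance
between the sets $[\bar a]$ and $[\bar b]$. By universality, this agrees with the
earlier definition for finite tuples.

\begin{lem}\label{lem:copies}
For every tuple $\bar a$, the space $[\bar a]$ is nonempty, complete and separable,
and $\Aut(\M)$ acts on it by isometries with all orbits dense. If $\bar a$ lies in
$\M$, then $d_\K(\bar a,\bar b)=d(\bar a,[\bar b])$.
\end{lem}

\begin{proof}
The space is nonempty by Theorem~\ref{thm:BY}(1). By Theorem~\ref{thm:BY}(2),
applied to finite subtuples, a uniform limit of copies is a copy, so it is
complete. Given $\gamma>0$, choose a finite set $J$ of indices such that
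$\bar a_J$ is $\gamma$-dense in $\bar a$. Any two copies satisfy
\[
d(\bar a',\bar a'')\le d(\bar a'_J,\bar a''_J)+2\gamma .
\]
Hence separability of $[\bar a]$ follows from that of $\M$, and density of orbits
from approximate ultrahomogeneity. The function $d(\cdot,[\bar b])$ is continuous
and invariant, so it is constant on $[\bar a]$.
\end{proof}

\section{Continuous amalgamation and exact limits}\label{sec:exact}

An \emph{extension} of $\bar a$ is a tuple $(\bar a',\bar z)$ with
$\bar a'\cong\bar a$. We usually write it as $(\bar a,\bar z)$. An \emph{amalgam}
of two extensions $(\bar a,\bar w)$ and $(\bar a,\bar z)$ is a tuple
$(\bar a',\bar w',\bar z')$ with $(\bar a',\bar w')\cong(\bar a,\bar w)$ and
$(\bar a',\bar z')\cong(\bar a,\bar z)$.

\begin{defn}\label{def:cap}
Amalgamation in $\K$ is \emph{continuous at} the extension $(\bar a,\bar z)$ of
$\bar a$ if for every $\eps>0$ there is $\eta>0$ with the following property. Every
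extension $(\bar a,\bar w)$ with
\[
d_\K\big((\bar a,\bar w),(\bar a,\bar z)\big)<\eta
\]
has an amalgam $(\bar a',\bar w',\bar z')$ with $(\bar a,\bar z)$ in which
$d(\bar w',\bar z')<\eps$. The class $\K$ has \emph{cAP (the continuous
Amalgamation Property)} if this holds whenever $\bar a$ is finite and $\bar z$ is a
single point.
\end{defn}

Note that cAP mentions only members of $\K$, and that $\eta$ may depend on
$(\bar a,\bar z)$. We first determine what continuity at one extension means for
the limit. Open balls are denoted by $B(x,r)$.

\begin{thm}\label{thm:local}
Let $\K$ be a \Fraisse class, let $(\bar a,\bar z)$ be a tuple, and let
$\pi\colon[\bar a,\bar z]\to[\bar a]$ be the projection. The following are
equivalent.
\begin{enumerate}[(i)]
\item Amalgamation is continuous at $(\bar a,\bar z)$.
\item Every copy of $\bar a$ in the limit extends to a copy of $(\bar a,\bar z)$.
\item The copies of $\bar a$ that so extend form a nonmeagre subset of $[\bar a]$.
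\item For every $\eps>0$ there is $\eta>0$ such that
$B(\pi y,\eta)\subseteq\pi B(y,\eps)$ for all $y\in[\bar a,\bar z]$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $X=[\bar a]$ and $Y=[\bar a,\bar z]$. The map $\pi$ is $1$-Lipschitz and
commutes with $\Aut(\M)$. We pass through a weak form of (iv):
\begin{equation}\label{eqn:almost}
\forall\eps>0\ \ \exists\eta>0\ \ \forall y\in Y\qquad
B(\pi y,\eta)\subseteq\overline{\pi B(y,\eps)} .
\end{equation}

(i) implies \eqref{eqn:almost}. Given $\eps$, take $\eta\le\eps$ as in
Definition~\ref{def:cap}. Let $y=(\bar b,\bar u)\in Y$, and let $\bar c\in X$
satisfy $d(\bar c,\bar b)<\eta$. Then $(\bar c,\bar u)$ is an extension of $\bar a$
at $d_\K$-distance less than $\eta$ from $(\bar a,\bar z)$. So there is a tuple
$(\bar c',\bar u',\bar z')$, which we may take in $\M$, with
\[
(\bar c',\bar u')\cong(\bar c,\bar u),\qquad (\bar c',\bar z')\in Y,\qquad
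d(\bar u',\bar z')<\eps .
\]
Let $0<\gamma<\eps$. By Lemma~\ref{lem:copies} we can apply an automorphism so that
$(\bar c',\bar u')$ is within $\gamma$ of $(\bar c,\bar u)$. Then
$(\bar c',\bar z')\in B(y,2\eps)$, and its projection is within $\gamma$ of
$\bar c$. Thus $\bar c\in\overline{\pi B(y,2\eps)}$.

(iii) implies \eqref{eqn:almost}. Cover $Y$ by countably many balls of radius
$\eps$. One of them, $U$, has an image whose closure contains a ball $B(x,2\eta)$.
Choose $y_0\in U$ with $d(\pi y_0,x)<\eta$. Then
\[
B(\pi y_0,\eta)\subseteq\overline{\pi B(y_0,2\eps)},
\]
and the same inclusion holds at each point of the orbit of $y_0$. Now let $y\in Y$
and $x'\in B(\pi y,\eta)$. The orbit is dense, so it contains a point $y_1$ with
$d(y_1,y)<\eps$ and $d(\pi y_1,x')<\eta$. Hence
$x'\in\overline{\pi B(y,3\eps)}$.

\eqref{eqn:almost} implies (iv). Given $\eps$, choose $\eta_p\to0$ such that
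$\eta_p$ works for $2^{-p}\eps$ in \eqref{eqn:almost}, for $p\ge1$. Suppose that
$d(\pi y,x)<\eta_1$, and put $y_1=y$. Recursively choose
$y_{p+1}\in B(y_p,2^{-p}\eps)$ with $d(\pi y_{p+1},x)<\eta_{p+1}$. As $Y$ is
complete, the $y_p$ converge to a point of $B(y,\eps)$, and this point projects
to~$x$.

(iv) implies (i). Given $\eps$, take $\eta\le\eps$ as in (iv). Let
$(\bar a',\bar w)$ be an extension of $\bar a$, placed in $\M$, at $d_\K$-distance
less than $\eta$ from $(\bar a,\bar z)$. By Lemma~\ref{lem:copies}, some $y\in Y$
has $d(y,(\bar a',\bar w))<\eta$. By (iv) there is
$(\bar a',\bar z')\in B(y,\eps)$. Then $(\bar a',\bar w,\bar z')$ is an amalgam with
$d(\bar w,\bar z')<2\eps$.

(iv) implies (ii), and (ii) implies (iii). The set $\pi Y$ is nonempty and
invariant, hence dense. By (iv) it contains a ball of a fixed radius about each of
its points, so it is all of $X$. Finally, $X$ is nonmeagre in itself by the Baire
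category theorem.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\K$ be a class of finitely generated metric structures, in any language. The
following are equivalent.
\begin{enumerate}[(i)]
\item $\K$ is a \Fraisse class with cAP.
\item $\K$ is the age of a separable ultrahomogeneous structure.
\end{enumerate}
The structure in (ii) is the limit of $\K$, so it is unique and is universal for
separable $\K$-structures. It is compactly homogeneous if and only if amalgamation
is continuous at the one-point extensions of all tuples, finite or not.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:BY}, either condition makes $\K$ a \Fraisse class, and a
structure as in (ii) is its limit $\M$.

Assume (i), and let $\bar a\cong\bar b$ be finite tuples in $\M$. By
Theorem~\ref{thm:local}, for every $z$ in $\M$ there is $w$ in $\M$ with
$(\bar a,z)\cong(\bar b,w)$, and the same holds with $\bar a$ and $\bar b$
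exchanged. Going back and forth along a dense sequence, we extend $\bar a$ and
$\bar b$ to dense families that are copies of one another. This gives an
automorphism taking $\bar a$ to~$\bar b$.

Assume (ii), and let $(\bar a,z)$ be finite. The image of $[\bar a,z]$ in
$[\bar a]$ is nonempty and invariant, and $[\bar a]$ is a single orbit. So the
projection is onto, and Theorem~\ref{thm:local} gives cAP.

Neither argument uses finiteness of $\bar a$, and a totally bounded set has a
countable dense subset. This proves the last assertion.
\end{proof}

In particular, a \Fraisse class with cAP automatically has AP.

To compare with \cite{BNT}, suppose that the language is relational, with finitely
many predicates of each arity. For $\bar a,\bar b\in\K_n$ let
$d_\infty(\bar a,\bar b)$ be the largest difference between the values of a
predicate on corresponding subtuples. The class has bAP if there are constants
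$c_n$ such that any two extensions $(\bar a,w),(\bar a,z)\in\K_n$ have an amalgam
with
\[
d(w,z)\le c_n\,d_\infty\big((\bar a,w),(\bar a,z)\big).
\]
By CP, the right side tends to $0$ as $(\bar a,w)$ tends to $(\bar a,z)$ in $d_\K$.
So bAP implies cAP, and Theorem~\ref{thm:main} contains the main theorem of
\cite{BNT}.

The dependence of $\eta$ on the extension cannot be removed. The finite Euclidean
metric spaces have the exact limit $\ell_2$, so they have cAP. On the real line
take $\bar a=(0,t)$, $w=1$ and $z=-1$, where $0<t<1$. The two extensions are within
$2t$ of each other in both $d_\infty$ and $d_\K$. But every Euclidean amalgam is
collinear and has $d(w,z)=2$.

\section{Diversities and Stochastic Processes}\label{sec:compact}

A \emph{diversity} on a set is a nonnegative function $\delta$ on its finite
subsets which vanishes exactly on the sets with at most one point, and satisfies
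$\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)$ for $B\neq\emptyset$. It is a
relational metric structure with $d(x,y)=\delta(\{x,y\})$ and one predicate in each
arity, and it satisfies
\begin{equation}\label{eqn:lip}
|\delta(F\cup\{x\})-\delta(F\cup\{y\})|\le d(x,y).
\end{equation}
An \emph{$L_1$ diversity} is one that embeds in an $L_1$ space equipped with
$\delta(F)=\int(\max F-\min F)$. For a finite set $S\supseteq\{0,1\}$, an
\emph{$S$-valued process} is a set of $S$-valued random variables, taken up to
almost sure equality. Its metric is $d(x,y)=\mathbb P(x\ne y)$, and its predicates
are the finite-dimensional distributions.

By \cite{BNT}, the finite structures of each of these three kinds form a \Fraisse
class with bAP, so the three limits are ultrahomogeneous. Compactness below refers
to the metric $d$.

\begin{thm}\label{thm:compact}
None of these three limits is compactly homogeneous. Each of the two diversities
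contains isomorphic compact subsets such that no automorphism carries one onto the
other.
\end{thm}

\begin{proof}
Diversities. Let $\lambda$ be Lebesgue measure. The subsets of $\mathbb R$ of finite
measure, modulo null sets, form a separable complete $L_1$ diversity with
$\delta(F)=\lambda(\bigcup F\setminus\bigcap F)$. For $j\ge1$ let $F_j$ be the
partition of $[j,j+1)$ into $j$ equal intervals. Let $\bar a$ enumerate
$C=\{\emptyset\}\cup\bigcup_jF_j$. This set is compact, and $\emptyset$ is its only
limit point. Put $z=[0,1)$ and $w_j=[j,j+1)$.

Exchanging $[0,1)$ with $[j,j+1)$ by translation takes $w_j$ to $z$ and moves each
member of $C$ by at most $2/j$. Hence $d_\K((\bar a,w_j),(\bar a,z))\le2/j$, in
either class of diversities. On the other hand,
\[
\delta(F_j\cup\{\emptyset,z\})=2,\qquad\delta(F_j\cup\{\emptyset,w_j\})=1,
\]
so $d(w_j,z)\ge1$ in every amalgam, by \eqref{eqn:lip}. Thus amalgamation is not
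continuous at $(\bar a,z)$. By Theorem~\ref{thm:local}, the limit contains a copy of
$\bar a$ that does not extend to a copy of $(\bar a,z)$. By universality it also
contains one that does.

The extension is described by $\delta(F\cup\{z\})=\delta(F\cup\{\emptyset\})+1$ for
all finite nonempty $F\subseteq C$. This description is invariant under every
automorphism of $C$, since these fix the limit point. So no automorphism of the
limit carries one of the two copies onto the other, even as a set.

Processes. Let $\xi_0,\xi_1,\ldots$ be independent fair coin tosses. Let $\bar a$
enumerate the indicators of the events $(\xi_1,\ldots,\xi_n)=s$, for $n\ge1$ and
$s\in\{0,1\}^n$. These converge to $0$, so $\bar a$ is totally bounded. Exchanging
$\xi_0$ with $\xi_j$ moves each entry of $\bar a$ by at most $2^{1-j}$. Hence
$(\bar a,\xi_j)$ tends to $(\bar a,\xi_0)$ in $d_\K$. In any amalgam, $\xi_j$ is a
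function of finitely many entries of $\bar a$ and $\xi_0$ is independent of them, so
$d(\xi_j,\xi_0)=1/2$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Metric Spaces}\label{sec:metric}

One might hope that cAP follows from AP in sufficiently simple classes, or can be
replaced there by a test on a countable dense set. Here we show that both hopes
fail already for metric spaces. An earlier indication is Nguyen Van Th\'e's
ultrahomogeneous metric space whose completion is not ultrahomogeneous \cite{NVT}.

\subsection{\Fraisse classes from partial orders}

Let $\mathcal P$ be the compact space of strict partial orders $\prec$ on
$\{1,2,\ldots\}$ such that $j\prec k$ implies $j<k$. Fix ${\prec}\in\mathcal P$.
Equivalence relations nested according to a partial order are a familiar source of
homogeneous structures; see for instance \cite{Braunfeld}. We add to them functions
that obey a parity condition.

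\begin{defn}
A \emph{system} on a set $X$ consists of equivalence relations $\sim$, $E_k$, $F_k$
and symmetric functions $c_k\colon X^2\to\mathbb Z/2$, for $k\ge1$, such that:
\begin{enumerate}
\item[(S1)] $F_k\subseteq E_k\subseteq{\sim}$, and $E_k\subseteq F_j$ whenever
$j\prec k$;
\item[(S2)] $c_k(x,y)$ depends only on the $F_k$-classes of $x$ and $y$, and is $0$
if $x\sim y$;
\item[(S3)] $c_k(x,y)+c_k(x',y)=c_k(x,y')+c_k(x',y')$ whenever $x\,E_k\,x'$ and
$y\sim y'$.
\end{enumerate}
\end{defn}

We encode a system by a single pseudometric. Let $\rho_0(x,y)$ be $0$ if $x\sim y$
and $1$ otherwise. For $k\ge1$ let
\[
\rho_k(x,y)=\begin{cases}
0,&\text{if }x\,F_k\,y,\\
1,&\text{if }x\,E_k\,y\text{ but not }x\,F_k\,y,\\
2,&\text{if not }x\,E_k\,y,\text{ and }c_k(x,y)=0,\\
3,&\text{if not }x\,E_k\,y,\text{ and }c_k(x,y)=1.
\end{cases}
\]
These functions determine the system. Each is a pseudometric. Indeed, in
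$\rho_k(x,z)\le\rho_k(x,y)+\rho_k(y,z)$ with $k\ge1$, equality holds if a term on
the right is $0$; the left side is at most $1$ if both terms are $1$; and otherwise
the right side is at least $3$. Put
\[
d=\sum_{k\ge0}5^{-k}\rho_k .
\]
If two sequences with entries in $\{0,1,2,3\}$ first differ in position $m$, then
\begin{equation}\label{eqn:digits}
\tfrac14\,5^{-m}\le\Big|\sum_k5^{-k}(r_k-r'_k)\Big|\le\tfrac{15}4\,5^{-m}.
\end{equation}
So $d$ also determines the system.

Let $\K^\prec$ be the class of finite metric spaces that arise in this way. Since
tuples may have repeated entries, $\K^\prec_n$ corresponds to the set of all systems
on $\{1,\ldots,n\}$. Here $d_\infty(\bar x,\bar y)=\max_{i,l}|d(x_i,x_l)-d(y_i,y_l)|$.

\begin{thm}\label{thm:orders}
For every ${\prec}\in\mathcal P$, the class $\K=\K^\prec$ is a \Fraisse class with AP
and without bAP. Each $\K_n$ is compact, and
$\frac12d_\infty\le d_\K\le15\,d_\infty$. The limit is ultrahomogeneous if and only
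if $\prec$ has no infinite antichain.
\end{thm}

All the amalgams needed in the proof come from one lemma.

\begin{lem}\label{lem:glue}
Let systems be given on disjoint finite sets $X$ and $Y$. Let
$D_0\supseteq D_1\supseteq\cdots$ be finite sets of integers, and let $x_i\in X$ and
$y_i\in Y$ for $i\in D_0$. Assume that
\begin{enumerate}[(a)]
\item $\rho_k(x_i,x_l)=\rho_k(y_i,y_l)$ for all $k\ge0$ and $i,l\in D_k$;
\item for each $k\ge1$, either $D_k=D_0$, or $\rho_k(x_i,x_l)\ne1$ for all
$i,l\in D_k$.
\end{enumerate}
Then some system on $X\cup Y$ extends both, and has $\rho_k(x_i,y_i)=0$ for all
$k\ge0$ and $i\in D_k$.
\end{lem}

\begin{proof}
Merge the $\sim$-class of $x_i$ with that of $y_i$ for $i\in D_0$. Merge their
$E_k$-classes, and their $F_k$-classes, for $i\in D_k$. By (a), classes of $X$ are
matched one-to-one with classes of $Y$, so the new equivalence relations extend the
old ones. They satisfy (S1), because the sets $D_k$ decrease and $j\prec k$ implies
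$j<k$.

It remains to define $c_k$. Fix $k$, and write $E,F,c$ for $E_k,F_k,c_k$. Choose a
representative in each $E$-class of $X$, and let $r(x)$ represent the class of $x$.
In a class containing some $x_i$ with $i\in D_k$, choose the $x_i$ with the least
such $i$. For $x,y\in X$ put
\[
f_X(x,y)=c(x,y)+c(r(x),y),\qquad h_X(x,y)=c(r(x),r(y)).
\]
By (S2) and (S3), $f_X(x,y)$ depends only on the $F$-class of $x$ and the
$\sim$-class of $y$. The function $h_X$ is symmetric and depends only on the two
$E$-classes. Both vanish when $x\sim y$. Applying (S3) with $x'=r(x)$ and $y'=r(y)$
gives
\[
c(x,y)=f_X(x,y)+f_X(y,x)+h_X(x,y).
\]
Define $f_Y$ and $h_Y$ in the same way.

By (a), for each $i\in D_k$ there is $i^*\in D_k$ with $r(x_i)=x_{i^*}$ and
$r(y_i)=y_{i^*}$. Hence $h_X(x_i,x_l)=h_Y(y_i,y_l)$ for $i,l\in D_k$. Also
$f_X(x_i,x_l)=f_Y(y_i,y_l)$ for $i\in D_k$ and $l\in D_0$. If $D_k=D_0$ this follows
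from (a). If not, (b) gives $x_i\,F\,x_{i^*}$ and $y_i\,F\,y_{i^*}$, so both sides
are~$0$.

Regard $f_X$ and $f_Y$ as partial functions of an $F$-class and a $\sim$-class of
$X\cup Y$. Regard $h_X$ and $h_Y$ as partial functions of two $E$-classes. Only the
merged classes meet both $X$ and $Y$, so we have just shown that each pair of
partial functions agrees where both are defined. Let $f$ and $h$ be their common
extensions by zero, and define
\[
c(x,y)=f(x,y)+f(y,x)+h(x,y)\qquad(x,y\in X\cup Y).
\]
This function is symmetric, extends the two given ones, and satisfies (S2). If
$x\,E\,x'$, then $c(x,y)+c(x',y)=f(x,y)+f(x',y)$, which depends only on the
$\sim$-class of $y$. This is (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
HP. A system restricts to a system on any subset.

JEP and AP. Apply Lemma~\ref{lem:glue} with all $D_k$ equal, and identify points at
distance $0$. For JEP the sets $D_k$ are empty. For AP they index the common
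subspace.

PP and CP. The triangle inequality gives $d_\infty\le2d_\K$, and hence CP. Let
$\bar x,\bar y\in\K_n$ be nonisomorphic, and let $m$ be least such that $\rho_m$
differs on them. Apply Lemma~\ref{lem:glue} with $D_k=\{1,\ldots,n\}$ for $k<m$ and
$D_k=\emptyset$ for $k\ge m$. With \eqref{eqn:digits} this gives
\[
d_\K(\bar x,\bar y)\le\tfrac{15}4\,5^{-m}\le15\,d_\infty(\bar x,\bar y).
\]
Being a system is a closed condition on the sequence $(\rho_k)$. So $\K_n$ is
compact for $d_\infty$, hence for $d_\K$, and PP follows.

cAP holds if all antichains are finite. By (S1), for any two points $x,x'$ the set
$\{k\ge1:\rho_k(x,x')=1\}$ is an antichain. Let $(\bar a,z)\in\K_{n+1}$ and $\eps>0$
be given. Choose $m$ such that $5^{-m}<\eps$ and no $\rho_k$ with $k>m$ takes the
value $1$ on $\bar a$. Suppose that $d_\K((\bar a,w),(\bar a,z))<5^{-m}/8$. By
\eqref{eqn:digits}, the two extensions have the same $\rho_0,\ldots,\rho_m$. So
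Lemma~\ref{lem:glue} applies with $D_k=\{1,\ldots,n+1\}$ for $k\le m$ and
$D_k=\{1,\ldots,n\}$ for $k>m$. It yields an amalgam with $d(w,z)<5^{-m}<\eps$.

cAP fails if there is an infinite antichain, and bAP always fails. Let $A$ be a
nonempty antichain. Take two points $a\sim a'$, and for $k\ge1$ let
\[
\rho_k(a,a')=\begin{cases}
0,&\text{if }k\prec l\text{ for some }l\in A,\\
1,&\text{if }k\in A,\\
2,&\text{otherwise}.
\end{cases}
\]
This is a system. Add a point $z\not\sim a$, with all $c_k$ identically zero. For
$k\in A$, define a second extension by a point $w_k$ in the same way, except that
$c_k(a',w_k)=1$. These are systems: (S2) holds since $a,a'$ are not
$F_k$-equivalent, and (S3) is trivial unless $\{x,x'\}=\{y,y'\}=\{a,a'\}$, when all
its terms vanish. We have
\[
d_\infty\big((a,a',w_k),(a,a',z)\big)=5^{-k}.
\]
In any amalgam (S3) forces $w_k\not\sim z$, so $d(w_k,z)\ge1$. Taking $A=\{k\}$ for
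large $k$ refutes bAP. If $A$ is infinite, letting $k\to\infty$ in $A$ refutes cAP
at $(a,a',z)$.

The last assertion of the theorem now follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Ultrahomogeneity is not a Borel property}

As usual, we code a separable complete metric space by a metric on $\NN$ of which it
is the completion.

\begin{thm}\label{thm:borel}
The set of ${\prec}\in\mathcal P$ for which $\K^\prec$ has an exact limit is
complete coanalytic. Every coanalytic set is Borel reducible to the set of metrics
on $\NN$ with ultrahomogeneous completion. In particular, the latter set is not
analytic, and so not Borel.
\end{thm}

\begin{proof}
Having no infinite antichain is a coanalytic condition. Given a linear order $\lhd$
on $\{1,2,\ldots\}$, use Sierpi\'nski's device of putting $j\prec k$ when both $j<k$
and $j\lhd k$. Then $\prec$ has an infinite antichain exactly when $\lhd$ has an
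infinite descending sequence. The well-orders form a complete coanalytic set
\cite[Sec.~32.B]{Kechris}, so the first assertion follows from
Theorem~\ref{thm:orders}.

For the rest it suffices to build a code for the limit of $\K=\K^\prec$ as a Borel
function of $\prec$. Call a finite system \emph{plain} if $\rho_k=2$ off the
diagonal for all large $k$. For any $m$, resetting $\rho_k$ to $2$ off the diagonal
for all $k>m$ turns a finite system into a plain system. There are only countably
many candidates for plain systems on initial segments of $\NN$, and we list them
independently of~$\prec$.

Let $X_0$ be a point. Given $X_s$, let $X_{s+1}$ be the first plain system in the
list that properly extends $X_s$ and has the following property. For every extension
$(X_s,\bar z)$ with $|\bar z|\le s$, there is $\bar w$ in $X_{s+1}$ such that
$(X_s,\bar w)$ and $(X_s,\bar z)$ have the same $\rho_0,\ldots,\rho_s$. There are
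finitely many patterns to realize, so such a system exists, by AP followed by
resetting beyond a large $m$. By resetting, it is also enough to test plain
extensions. Thus the choice is Borel in $\prec$. The union of the $X_s$ is a metric
on $\NN$. Its completion $\mathfrak N$ is a $\K$-structure, since each $\K_n$ is
compact for $d_\infty$.

We claim that for finite $\bar a$ in $\mathfrak N$, any finite extension
$(\bar a,\bar z)$, and any $\gamma>0$, some $\bar w$ in $\mathfrak N$ has
$d_\infty((\bar a,\bar w),(\bar a,\bar z))<\gamma$. Take $s$ large and $\bar a'$ in
$X_s$ close to $\bar a$. Amalgamate $(\bar a,\bar z)$ with $(\bar a,X_s)$, and choose
$\bar w$ in $X_{s+1}$ for the resulting extension $(X_s,\bar z)$. The error is at
most $5^{-s}+2d(\bar a,\bar a')$, which proves the claim.

Now put $\bar b=(\bar a,\bar z)$ and let $\eps>0$. The claim gives
$\bar u_1=(\bar a,\bar w)$ in $\mathfrak N$ with $d_\K(\bar u_1,\bar b)<\eps/2$. If
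$d_\K(\bar u_p,\bar b)<2^{-p}\eps$, then $\bar u_p$ has an extension by a copy of
$\bar b$ at distance less than $2^{-p}\eps$ from $\bar u_p$. Applying the claim to
this extension gives $\bar u_{p+1}$ in $\mathfrak N$ with
\[
d(\bar u_p,\bar u_{p+1})<2^{-p}\eps,\qquad d_\K(\bar u_{p+1},\bar b)<2^{-p-1}\eps .
\]
The $\bar u_p$ converge to a copy of $\bar b$ within $\eps$ of $\bar u_1$. So
$\mathfrak N$ has the approximate extension property, and it is the limit of $\K$ by
Theorem~\ref{thm:BY}(3).
\end{proof}

\section{The Gurarij Space}\label{sec:gurarij}

The Gurarij space $\GG$ is the limit of the finite-dimensional real normed spaces.
It is not ultrahomogeneous: the closure of the orbit of a nonzero vector is a sphere,
and this contains both smooth and nonsmooth points \cite[Sec.~2]{BY18}. However,
exactness depends on the presentation. A limit that is not exact may be
bi-interpretable with an exact one, and then the two have the same automorphism group
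\cite{BY18}. We show that this does not happen for $\GG$.

In this section we use basic continuous model theory \cite{BBHU}. Embeddings of
Banach spaces are linear isometries. The unit ball of $\GG$ is $\aleph_0$-categorical
and eliminates quantifiers \cite{BYH}. A \emph{metric imaginary} is a point in the
completed quotient of the set of sequences from the ball by a definable pseudometric.
A structure has \emph{weak elimination of metric imaginaries (WEMI)} if each imaginary
$e$ is definable over some set of ordinary elements that are all algebraic over $e$.
The following is the conjecture stated at the end of \cite[Sec.~2]{BY18}.

\begin{thm}\label{thm:gurarij}
The Gurarij space has WEMI. If $\Aut(\GG)$ acts continuously and transitively by
isometries on a complete metric space, then that space is a single point.
\end{thm}

The proof attaches to an imaginary a semigroup of relations on the dual ball, and
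identifies its largest reflexive member. The model for this is Uspenskij's analysis of
idempotents in the Roelcke compactification for the Urysohn sphere \cite{Usp}. In our
setting the identification rests on the next lemma.

\begin{lem}\label{lem:convex}
Let $X$ be a real Banach space with closed dual unit ball $B^*$. Let $Q$ be an
equivalence relation on $B^*$ that is convex and weak$^*$ closed as a subset of
$B^*\times B^*$. Then there is a closed subspace $A\subseteq X$ such that
$\phi\,Q\,\psi$ if and only if $\phi|_A=\psi|_A$.
\end{lem}

\begin{proof}
Let $C$ be the class of $0$, and put $W=\bigcup_{t>0}tC$. If $\phi\,Q\,\psi$, then
averaging with the pair $(-\psi,-\psi)$ gives $(\phi-\psi)/2\in C$. In particular
$c\in C$ implies $-c/2\in C$. Since $C$ is convex, $W$ is a linear subspace. We have
also shown that $\phi\,Q\,\psi$ implies $\phi-\psi\in W$.

Conversely, let $\psi-\phi=tc$ with $t>0$ and $c\in C$. Suppose first that
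$\|\phi\|,\|\psi\|\le r$, where $0<r<1$. Choose $n$ with $s=t/n\le1-r$, and put
$\phi_i=\phi+isc$ for $0\le i\le n$. These points lie on the segment from $\phi$ to
$\psi$, so $\chi_i=\phi_i/(1-s)$ belongs to $B^*$. Hence
\[
(\phi_i,\phi_{i+1})=(1-s)(\chi_i,\chi_i)+s(0,c)\in Q\qquad(0\le i<n),
\]
and $\phi\,Q\,\psi$ by transitivity. For general $\phi,\psi\in B^*$, apply this to
$r\phi,r\psi$ and let $r\to1$.

Thus $Q$ is congruence modulo $W$, and $W\cap B^*=C$ is weak$^*$ closed. By the
Krein--\v Smulian theorem $W$ is weak$^*$ closed, so it is the annihilator of a closed
subspace $A$ of $X$.
\end{proof}

We also use the standard amalgam of Banach spaces. If $X$ and $Y$ have a common closed
subspace $Z$, their \emph{pushout} is $(X\oplus_1Y)/\{(z,-z):z\in Z\}$. It contains
$X$ and $Y$ isometrically. Its functionals of norm at most $1$ are exactly the pairs
of such functionals on $X$ and on $Y$ that agree on~$Z$.

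\begin{proof}[Proof of Theorem~\ref{thm:gurarij}]
Let $\VV\supseteq\GG$ be a Banach space whose unit ball is a sufficiently saturated
and strongly homogeneous elementary extension of that of $\GG$. Every separable Banach
space embeds in $\VV$. Let $B^*$ be the closed unit ball of $\GG^*$, with the weak$^*$
topology. Fix an imaginary $e$ of $\GG$.

An embedding $u\colon\GG\to\VV$ is elementary, so $ue$ is defined. For two embeddings
$u,v$ put
\[
N_{u,v}(x,y)=\|ux+vy\|,\qquad
R(u,v)=\{(\theta u,\theta v):\theta\in\VV^*,\ \|\theta\|\le1\}.
\]
The distance $d(ue,ve)$ depends only on the seminorm $N_{u,v}$, and it is continuous
for pointwise convergence of seminorms. When $e$ is the class of a sequence this is
quantifier elimination, and the general case follows by uniform approximation.

The set $R(u,v)\subseteq B^*\times B^*$ is compact and convex, with support function
$N_{u,v}$. So $R(u,v)$ and $N_{u,v}$ determine each other. By the Hahn--Banach theorem,
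$R(u,v)$ projects onto both factors, and it can be computed in any subspace containing
the ranges of $u$ and $v$. Let
\[
\mathcal S=\{R(u,v):ue=ve\}.
\]
By the previous paragraph, $ue=ve$ holds for \emph{every} pair with
$R(u,v)\in\mathcal S$.

\emph{$\mathcal S$ is closed under inverses and composition.} Inverses are clear. Let
$R=R(u,v)$ and $R'=R(v',w)$ be in $\mathcal S$. Form the pushout of
$\overline{u\GG+v\GG}$ and $\overline{v'\GG+w\GG}$, identifying $vx$ with $v'x$, and
embed it in $\VV$. This gives embeddings $u_1,v_1,w_1$ with $R(u_1,v_1)=R$,
$R(v_1,w_1)=R'$, and
\[
R(u_1,w_1)=RR':=\{(\phi,\chi):\phi\,R\,\psi\text{ and }\psi\,R'\,\chi
\text{ for some }\psi\}.
\]
Since $u_1e=v_1e=w_1e$, we have $RR'\in\mathcal S$.

\emph{$\mathcal S$ has a largest reflexive member.} The diagonal is in $\mathcal S$. The
reflexive members are directed by inclusion, since $R\cup R'\subseteq RR'$ for any two
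of them. Let $Q$ be the closure of their union. It is compact and convex, and its
support function $N$ is the pointwise limit of the increasing net of their support
functions. So $N$ is a seminorm on $\GG\oplus\GG$ that restricts to the given norm on
each summand. The associated Banach space is separable, so $N=N_{u,v}$ for some $u,v$.
Then $Q=R(u,v)$, and $ue=ve$ by continuity. Thus $Q\in\mathcal S$.

It follows that $Q^{-1}\subseteq Q$ and $QQ\subseteq Q$, so $Q$ is an equivalence
relation. Let $A\subseteq\GG$ be the subspace given by Lemma~\ref{lem:convex}. From now
on $u$ is the inclusion of $\GG$ in~$\VV$.

\emph{$e$ is definable over $A$.} Let $\sigma\in\Aut(\VV)$ fix $A$ pointwise, and put
$v=\sigma u$. We must show that $\sigma e=e$. Form the pushout of
$\overline{u\GG+v\GG}$ with a new copy of $\GG$ over $A$, and embed it in $\VV$. This
gives $u_1,v_1,w_1$ with $R(u_1,v_1)=R(u,v)$ and, by the Hahn--Banach theorem,
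\[
R(u_1,w_1)=R(v_1,w_1)=\{(\phi,\psi):\phi|_A=\psi|_A\}=Q .
\]
Hence $u_1e=w_1e=v_1e$. So $R(u,v)\in\mathcal S$, which says that $\sigma e=e$.

\emph{$A$ is algebraic over $e$.} Let $\sigma\in\Aut(\VV)$ fix $e$. Put $v=\sigma u$ and
$R=R(u,v)\in\mathcal S$. Then $R^{-1}R$ is a reflexive member of $\mathcal S$, so it is
contained in $Q$. Let $\theta\in\VV^*$ have norm at most $1$ and vanish on $\GG$. Both
$(0,\theta v)$ and $(0,0)$ lie in $R$, so $(\theta v,0)\in Q$. That is, $\theta$ vanishes
on $\sigma A$. By the Hahn--Banach theorem, $\sigma A\subseteq\GG$. Thus all conjugates
over $e$ of an element of $A$ lie in the separable space $\GG$. In a saturated model this
means that the element is algebraic over $e$.

The unit ball of $A$ therefore witnesses WEMI for $e$. For the second assertion we use
\cite[Thm.~2.1]{BY18}. It states that if an $\aleph_0$-categorical structure has WEMI,
and the orbit closure of each of its elements is either a point or consists of more than
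one orbit, then its automorphism group has no continuous transitive isometric action on a
complete metric space with more than one point. The condition on orbits was noted at the
start of this section.
\end{proof}

Every Polish group is the automorphism group of a relational \Fraisse limit
\cite{Melleray}. For $\Aut(\GG)$, no such limit can be exact.

\begin{cor}
Let $\K$ be a \Fraisse class, in any language, with limit $\M$. If $\Aut(\M)$ is
isomorphic to $\Aut(\GG)$ as a topological group, then $\K$ does not have cAP.
\end{cor}

\begin{proof}
Otherwise, by Theorem~\ref{thm:main} and Lemma~\ref{lem:copies}, every orbit of $\Aut(\M)$
on $\M$ is a complete metric space. By Theorem~\ref{thm:gurarij} every orbit is then a
point. So $\Aut(\M)$ is trivial, whereas $\Aut(\GG)$ is not.
\end{proof}

\end{document}
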